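# Tails of the universal distributions in decaying scalar turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The far tails of the long-time distribution of a freely decaying passive scalar are determined for the Kraichnan model, in any dimension $d\ge2$ and for any roughness $0<\gamma<2$. Matching upper and lower bounds of the form $\exp(-{\rm const}\,|\theta|^q)$ are proved. For a non-zero Corrsin invariant $q=\gamma(d+2)/(d+\gamma)$, which gives exponential tails for Kolmogorov scaling in two dimensions. In the second universality class $q$ is different and always less than one. The exponent is also obtained for power-law initial spectra.

PACS number(s): 47.10.+g, 47.27.-i, 05.40.+j

The free decay of a passive scalar in the Kraichnan model [1] is well understood at the level of the two-point function. Eyink and Xin [2] found its self-similar solutions and their domains of attraction, and recent work has established anomalous dissipation and regularization in mean square [3,4]. Chaves, Eyink, Frisch and Vergassola [5] extended the self-similarity to moments of every order. They identified two universality classes, according to whether the Corrsin invariant $J_0=\int\langle\theta({\bf r})\theta({\bf 0})\rangle d{\bf r}$ vanishes or not. The limiting moments were given as integrals of multi-particle propagators, which are not known explicitly, and Hakulinen's bounds on those propagators [6] do not track the number of particles. Tails have been studied for smooth flows and random shears [7,8], and exponential tails were observed in [5] for a simulated inverse-cascade flow. Two questions remain for the rough model: (i) How fast does the universal pdf fall off? (ii) Do the tails distinguish the universality classes, and do the moments determine the pdf? Both are answered here by finding the growth of the moments with their order. We treat first the class $J_0\ne0$, then the class $J_0=0$, and finally power-law spectra.

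The scalar obeys
$$\partial_t\theta+v\cdot\nabla\theta=\kappa\nabla^2\theta ,\qquad \kappa\to0 .\tag{1}$$
The velocity is Gaussian and incompressible, and its increments across ${\bf r}$ have covariance
$$2D\,r^{\xi}\big[(d-1+\xi)\delta_{\alpha\beta}-\xi\,\hat r_\alpha\hat r_\beta\big]\,\delta(t-t'),\qquad \xi=2-\gamma .\tag{2}$$
We take $d\ge2$, $0<\gamma<2$ and units with $(d-1)\gamma^2D=1$. Write $v=\sum_m e_m(x)\dot W_m(t)$, where the $W_m$ are independent Brownian motions and the $e_m$ are an orthonormal basis of the space $\mathcal H$ of incompressible fields with norm
$$\|u\|_{\mathcal H}^2=c_0\int|k|^{d+\xi}|\hat u(k)|^2dk+|u(0)|^2 .\tag{3}$$
The last term fixes the uniform part of the velocity, which does not affect particle separations.

We use the standard zero-diffusivity solution [6,9,10]. It is given by random operators $T_{s,t}$, independent over disjoint time intervals, which preserve positivity, constants and integrals. Their kernels are the transition probabilities, at fixed $v$, of particles obeying $dX=\sum_m e_m(X)dW_m$. The $N$-particle propagator is $\langle T_{0,t}^{\otimes N}\rangle=e^{-tH}$, where $H$ is the operator of the quadratic form
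$$\mathcal E(f)=\frac12\int\sum_m(\nabla_{e_m}f)^2=\frac12\int\sup_{\|u\|_{\mathcal H}\le1}(\nabla_uf)^2,\qquad \nabla_u=\sum_{j=1}^Nu(x_j)\cdot\nabla_j ,\tag{4}$$
closed from smooth compactly supported functions. A point source produces a random probability distribution $\rho_t$, which we call the puff. Up to translations, its law does not depend on the position of the source and equals that of $t^{-d/\gamma}\rho_1(\cdot/t^{1/\gamma})$. By time reversal, $\theta(0,t)$ has the law of the scalar product $(\rho_t,\theta_0)$.

The separation of two initially coinciding particles has the pdf $P_\tau(r)\propto\tau^{-d/\gamma}e^{-r^\gamma/\tau}$ [2]. This is a mixture of Gaussians, so its Fourier transform is positive and decreasing in $\tau$. Hence $K_\tau=-\partial_\tau P_\tau$ is a covariance. It solves the two-point equation and has $J_0=0$. With $\delta_h\rho=\rho(\cdot+h)-\rho$, put
$$Y(s,\tau)=(\rho_s,K_\tau*\rho_s)\ge0,\qquad A(s,\tau)=\int_0^\tau Y(s,\tau')d\tau'=\frac12\int P_\tau(h)\|\delta_h\rho_s\|_2^2\,dh .\tag{5}$$
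For fixed $t$, $Y(s,t-s)$ is a martingale in $s$.

The initial field is taken homogeneous, centered and Gaussian. Its class is labeled by a number $\sigma\in(-d,\gamma]$.

- For $\sigma<\gamma$, its spectral density is integrable and equals $|k|^\sigma e(k)$, with $e$ bounded, continuous at the origin and $e(0)>0$. The case $\sigma=0$ is the class $J_0\neq0$.
- For $\sigma=\gamma$, its covariance is $K_1$. This represents the second class of [5].

Define
$$V_\sigma=\int|k|^\sigma|\hat\rho_1(k)|^2dk\quad(\sigma<\gamma),\qquad V_\gamma=\lim_{\tau\to0}Y(1-\tau,\tau).\tag{6}$$
Thus $V_0$ measures the concentration of the puff, and $V_\gamma$ is its instantaneous dissipation rate. We write $[X]_N=\langle|X|^N\rangle^{1/N}$, $\sigma_+=\max(\sigma,0)$ and
$$\mu=\frac{d+\gamma}{d+2},\qquad \ell_N=N^{-\xi/[\gamma(d+2)]},\qquad\text{so that}\quad \ell_N^{-\gamma}=N^{1-\mu}.$$
Positive constants $c,C$ may change from line to line and never depend on $N$.

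Our main result is that, for all $N\ge2$,
$$c\,N^{\sigma_+/\gamma}\ell_N^{-d-\sigma}\le[V_\sigma]_N\le C\,N^{\sigma_+/\gamma}\ell_N^{-d-\sigma}.\tag{7}$$
It follows that $t^{(d+\sigma)/2\gamma}\theta(0,t)$ converges, in law and in all moments, to a constant times $\Theta=\sqrt{V_\sigma}\,Z$, where $Z$ is an independent standard Gaussian. For large $|x|$ the pdf $\mathcal Q$ of $\Theta$ satisfies
$$\boxed{\;e^{-C|x|^q}\le\mathcal Q(x)\le e^{-c|x|^q},\qquad \frac1q=\frac12+\frac{(d+\sigma)(2-\gamma)}{2\gamma(d+2)}+\frac{\sigma_+}{2\gamma}\;}\tag{8}$$
In the two classes of [5] this reads
$$q=\frac{\gamma(d+2)}{d+\gamma}\quad(J_0\ne0),\qquad\qquad \frac1q=1+\frac{(d+\gamma)(2-\gamma)}{2\gamma(d+2)}\quad(J_0=0).\tag{9}$$

The length $\ell_N$ has a simple interpretation, which is not used in the proof. A puff keeps the size $\ell$ for a unit time only if the eddy diffusivity is below $\ell^2$. All eddies down to the size $\epsilon$ with $\epsilon^\xi=\ell^2$ must then be quiet. There are $(\ell/\epsilon)^d\epsilon^{-\gamma}$ of them in space-time, and this number equals $N$ when $\ell=\ell_N$.

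We begin with a Poincaré inequality that is uniform in the number of particles. For a cube $Q$, let $\pi_Q$ replace a function by its mean inside $Q$ and leave it unchanged outside. The projection $\Pi_Q=\pi_Q^{\otimes N}$ redistributes uniformly and independently all the particles in $Q$. For any grid of cubes of side $r\le3$,
$$S(r)\equiv\sum_Q\|f-\Pi_Qf\|_2^2\le Cr^\gamma\,\mathcal E(f).\tag{10}$$

To prove this, fix an integer $M$ with $32M^{-\gamma}<1$. Divide $Q$ into $M^d$ subcubes $Q'$, divide each of these into $M^d$ cells, and put $\pi'=\prod\pi_{Q'}$. Consider the permutation exchanging the $j$th cell of the $i$th subcube with the $i$th cell of the $j$th subcube. The operator $U$ of composition with it satisfies $\pi'U\pi'=\pi_Q$.

For $d\ge2$, measure-preserving maps of a cube are limits in measure of time-one flows of smooth, time-dependent, incompressible fields supported in its interior [11]. Only a finite matrix is involved here. We may therefore replace the permutation by the flow of such a field $u_Q(t)$ and still have $\|\pi'U\pi'-\pi_Q\|\le1/2$. The fields $u_Q$ are rescaled copies of a single one.

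The operator $\pi'U\pi'$ is the identity on the range of $\pi_Q$, preserves the orthogonal complement, and has norm at most $1/2$ there. Its $N$th tensor power has the same properties with respect to $\Pi_Q$. With $\Pi'=\pi'^{\otimes N}$ this gives
$$\|f-\Pi_Qf\|_2\le2\|f-\Pi'U^{\otimes N}\Pi'f\|_2\le4\|f-\Pi'f\|_2+2\int_0^1\|\nabla_{u_Q(t)}f\|_2\,dt .$$
The $\Pi_{Q'}$ commute, so $\|f-\Pi'f\|_2^2\le\sum\|f-\Pi_{Q'}f\|_2^2$. The $u_Q$ have disjoint supports, so interpolation between integer Sobolev norms gives $\|\sum a_Qu_Q\|_{\mathcal H}^2\le Cr^\gamma\sum a_Q^2$. By (4), $\sum_Q\|\nabla_{u_Q}f\|_2^2\le Cr^\gamma\mathcal E(f)$. Therefore
$$S(r)\le32\,S(r/M)+Cr^\gamma\mathcal E(f).$$
For smooth $f$ the ordinary Poincaré inequality gives $S(r)\le Cr^2\|\nabla f\|_2^2$. The remainder $32^nS(r/M^n)$ thus tends to zero, and iteration proves (10).

Inequality (10) lets us compare the flow with a dynamics in which the scalar is simply averaged over cubes at random times. This is a multiscale version of the averaging process and its particle dual [12,13], and the comparison of forms is in the spirit of [14]. We need one deterministic estimate, obtained by adaptive partitioning as in approximation theory [15].

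Put $\epsilon=N^{-1/(d+2)}$ and $\nu=d/(d+2)$. Let $\rho$ be a bounded, compactly supported probability density with $V=\|\rho\|_2^2\ge1$. For a dyadic cube $Q$, let $3Q$ be its concentric triple and $\omega_Q=\min_a\int_{3Q}(\rho-a)^2$. Let $r_V$ be the largest dyadic length not exceeding $\epsilon V^{-1/d}$. Then
$$b\equiv\sum_{{\rm side}(Q)\le r_V}\min(1,N\omega_Q/V)\ge cN^\nu .\tag{11}$$

Indeed, call $Q$ good if $\omega_Q\le V/N$. Partition space into the maximal good dyadic cubes of side at most $r_V$. Those smaller than $r_V$ have a bad parent, so there are at most $2^db$ of them. Since $\omega_Q$ increases with $3Q$, maximality forces adjacent cubes to differ in side by at most a factor two.

Suppose $b\le\delta N^\nu$ with $\delta\le1/4$. Let $\tilde\rho$ be the average of $\rho$ on the partition, and $g=(\tilde\rho-V/4)_+$. Then $\|\rho-\tilde\rho\|_2^2\le Vb/N\le V/4$ and $\tilde\rho^2\le g^2+V\tilde\rho/2$. Hence $\|g\|_2^2\ge V/4$.

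The jump of $g$ between adjacent cubes is at most $Cr_Q^{-d/2}\omega_Q^{1/2}$, where $Q$ is the larger cube and $r_Q$ its side. Apply the Sobolev inequality $\|F\|_{d/(d-1)}\le C\|\nabla F\|_1$ for functions of bounded variation to $F=g^{2(d-1)/d}$, and then Hölder's inequality:
$$\|g\|_2^{2(d-1)/d}\le C{\sum}'(\bar g_Q^2\,r_Q^d)^{(d-2)/2d}\omega_Q^{1/2}\le C\|g\|_2^{(d-2)/d}\Big({\sum}'\omega_Q^\nu\Big)^{1/2\nu}.$$
Here $\bar g_Q$ is the largest value of $g$ on $Q$ and its neighbors, and the sum runs over the cubes with $\bar g_Q>0$. The support of $g$ has volume at most $4/V$, so there are at most $C(b+V^{-1}r_V^{-d})\le CN^\nu$ terms. Using Hölder's inequality once more,
$$V^\nu\le C N^{\nu(1-\nu)}(Vb/N)^\nu\le C\delta^\nu V^\nu .$$
This is impossible for small $\delta$, which proves (11). The argument used no cube smaller than a length $r_{\min}$ depending only on $N$ and an upper bound for $\|\rho\|_\infty$.

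Now average $\rho$ over $3Q$ at the Poisson rate $(\epsilon r_Q)^{-\gamma/2}$, independently for all dyadic cubes with $r_{\min}\le r_Q\le\epsilon$. Start from the uniform density on a cube of side $r_0$. The supremum of $\rho$ never increases, so $r_{\min}$ can be fixed in terms of $r_0$ and $N$. Averages of products of $N$ such densities, driven by the same clocks, evolve by $e^{-tG}$, where
$$G=\sum_Q(\epsilon r_Q)^{-\gamma/2}(1-\Pi_{3Q}).$$
The cubes $3Q$ of a given size form $3^d$ grids. Summing (10) over the sizes gives $(f,Gf)\le C\mathcal E(f)$, uniformly in $r_0$.

Averaging over $3Q$ lowers $V$ by $\omega_Q$. It therefore lowers $V^{N/2}$ by at least $cV^{N/2}\min(1,N\omega_Q/V)$. The cubes in (11) have rates at least $\epsilon^{-\gamma}V^{\gamma/2d}$, and $N^\nu\epsilon^{-\gamma}=N^\mu$. By Jensen's inequality, $y=\langle V^{N/2}\rangle$ obeys
$$\dot y\le-cN^\mu\big(y^{1+\gamma/(dN)}-1\big).$$
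Thus $y\le C^N$ at the time $t=N^{1-\mu}$, whatever $r_0$ is.

Let $f'$ be the average of $f$ over the grid of side $r_0$ in each variable. It is a combination of products of uniform densities, so Hölder's inequality gives $\|e^{-tG}f'\|_2\le C^N\|f\|_1$. Split the spectrum of $G$ at $N^\mu$:
$$\|f\|_2\le N^{-\mu/2}(f,Gf)^{1/2}+\|f-f'\|_2+e^{tN^\mu}\|e^{-tG}f'\|_2 .$$
Here $tN^\mu=N$. Let $r_0\to0$ and repeat the argument with all lengths multiplied by $\ell\le1$. We obtain
$$\|f\|_2^2\le CN^{-\mu}\ell^\gamma\,\mathcal E(f)+(C\ell^{-d})^N\|f\|_1^2 .\tag{12}$$

Nash's argument [16] now applies. Let $\|f\|_1=1$ and $z=\|e^{-tH}f\|_2^2$, and choose $\ell$ so that the last term of (12) is $z/2$. As long as $z\ge2C^N$, this gives $\dot z\le-cN^\mu z^{1+\gamma/(dN)}$. Hence $z(1/2)\le(C\ell_N^{-d})^N$. By self-adjointness, the same bound holds for the kernel of $e^{-H}$. Diffusion only increases $\mathcal E$, so the bound is uniform in $\kappa$ and applies to point sources in the limit.

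The puff therefore has a density, with $\langle\rho_1(x)^N\rangle\le(C\ell_N^{-d})^N$. Moreover $\langle\rho_1^N\rangle\le\langle\rho_1\rangle^{1/2}\langle\rho_1^{2N-1}\rangle^{1/2}$, and $\langle\rho_1\rangle^{1/2}$ is integrable because the one-particle displacement has all moments. Thus $[\,\|\rho_1\|_N]_N\le C\ell_N^{-d}$. Interpolating with $\|\rho_1\|_1=1$, and noting that $\ell_N^{-1/N}$ is bounded, we get for each fixed $1\le p<\infty$
$$\big[\,\|\rho_1\|_p\big]_N\le C_p\,\ell_N^{-d(1-1/p)} .\tag{13}$$
For $p=2$ this is the upper bound in (7) with $\sigma=0$.

The lower bound comes from a trial function. Let $B$ be the unit ball. We construct $f$ with
$$\|f\|_2=1,\qquad 0\le f\le C^N1_{B^N},\qquad \mathcal E(f)\le CN^\mu .\tag{14}$$

First we localize the velocity. Near $B$, any $u\in\mathcal H$ is the divergence of an antisymmetric potential whose $H^{1+(d+\xi)/2}$ norm is at most $C\|u\|_{\mathcal H}$. (Invert the Laplacian for the frequencies $|k|>1$, and use the Poincaré lemma for the smooth remainder.) Cut this potential off and expand it in sufficiently smooth compactly supported wavelets [17]. On $B$ we then have $u=\sum c_{km}\psi_{km}$, with $\sum c_{km}^2\le C\|u\|_{\mathcal H}^2$.

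The fields $\psi_{km}$ are incompressible. At the level $k\ge0$ there are at most $C2^{kd}$ of them. They are supported in balls of radius $C2^{-k}$ with bounded overlap, and $|\nabla^i\psi_{km}|\le C2^{k(i-\xi/2)}$ for $i\le2$. By (4), $\mathcal E(f)\le C\sum\|\nabla_{\psi_{km}}f\|_2^2$ for $f$ supported in $B^N$.

Fix $0<2\eta<d-\xi$. For the levels with $2^{-k}\ge\epsilon$, put $\delta_k=c\,\epsilon(2^k\epsilon)^\eta$. Let the $a_{km}$ be independent, with a cosine-squared density $w$ on $|a_{km}|\le\delta_k2^{k\xi/2}$. Let $\Phi_k^s$ be the flow of $\sum_ma_{km}\psi_{km}$, and put $\Phi=\Phi_0^1\circ\Phi_1^1\circ\cdots$, with the largest scales outermost. Each partial composition $\Psi=\Phi_0^1\circ\cdots\circ\Phi_{k-1}^1\circ\Phi_k^s$, $0\le s\le1$, satisfies
$$|\Psi-{\rm id}|\le C\delta_k,\qquad|\nabla\Psi-I|\le C2^k\delta_k .$$
Take a smooth $\phi$ supported in $B/2$ with $\|\phi\|_2=1$, and set
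$$\phi_a=\phi\circ\Phi^{-1},\qquad F_a=\prod_j\phi_a(x_j)^2,\qquad f^2=\langle F_a\rangle_a .$$
For small $c$ the first two conditions in (14) hold, and $\|\nabla\phi_a\|_2\le C$.

Differentiating the flow gives $\partial F_a/\partial a_{km}=-\nabla_{\tilde\psi}F_a$, where $\tilde\psi=\int_0^1\Psi_*\psi_{km}\,ds$ and $\Psi_*$ is the push-forward. The remainder $R_{km}=\psi_{km}-\tilde\psi$ is incompressible. The bounds on $\Psi$ and the bounded overlap give $\sum_m|R_{km}|^2\le C\delta_k^22^{k\gamma}$. Integration by parts in $a_{km}$ yields
$$\nabla_{\psi_{km}}f^2=\big\langle F_a\,\partial_{a_{km}}\ln w+\nabla_{R_{km}}F_a\big\rangle_a .$$
Apply the Schwarz inequality and integrate over positions. Cross terms between different particles vanish, because $\int\phi_aR_{km}\cdot\nabla\phi_a=0$. We find
$$\|\nabla_{\psi_{km}}f\|_2^2\le C\delta_k^{-2}2^{-k\xi}+CN\big\langle\|R_{km}\cdot\nabla\phi_a\|_2^2\big\rangle_a .$$
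For the levels with $2^{-k}<\epsilon$ the same holds with $R_{km}=\psi_{km}$ and without the first term. All the sums over $k$ are geometric and dominated by $2^{-k}\sim\epsilon$. Hence $\mathcal E(f)\le C(\epsilon^{-d-\gamma}+N\epsilon^\xi)\le CN^\mu$, which is (14).

Set $t_N=N^{1-\mu}=\ell_N^{-\gamma}$. By Jensen's inequality and (14),
$$e^{-CN}\le(f,e^{-t_NH}f)\le C^N\big\langle(1_B,T_{0,t_N}1_B)^N\big\rangle .$$
A second use of Jensen's inequality gives a source point in $B$ for which $\langle(\int_B\rho_{t_N})^N\rangle\ge e^{-CN}$. Since $\int_B\rho_{t_N}\le1$, this mass exceeds a constant $c_1>0$ with probability at least $e^{-CN}$. By (13) and scaling, $\|\rho_{t_N}\|_2$ exceeds $C_1$ with probability at most $(C/C_1)^N$. Taking $C_1$ large,
$${\rm Prob}\Big(\int_B\rho_{t_N}\ge c_1,\ \ \|\rho_{t_N}\|_2\le C_1\Big)\ge e^{-CN}.\tag{15}$$
Thus $[\,\|\rho_{t_N}\|_2^2]_N\ge c$. Scaling back to unit time completes the proof of (7) for $J_0\ne0$.

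We turn to the second class, where (7) states that $[V_\gamma]_N$ is of order $N\ell_N^{-d-\gamma}$. The additional factor $N$ reflects bursts of dissipation. Write $\ell=\ell_N$ and $y(\tau)=[Y(1-\tau,\tau)]_N$. By the martingale property, $y$ is non-increasing. Since $\|K_\tau\|_1\le C/\tau$, (13) gives $y(\tau)\le C\ell^{-d}/\tau$ for $\tau\le1/2$.

Itô's formula gives the quadratic variation of the martingale. (The cusp of $K_\tau$ is handled by smoothing $r^\gamma$ and using dominated convergence.) Its rate is $\Gamma^2$, where
$$\Gamma=\sup_{\|u\|_{\mathcal H}\le1}\Big|\iint\rho(x+h)\rho(x)\,\delta_hu\cdot\nabla K_\tau(h)\,dx\,dh\Big|=\frac12\sup_{\|u\|_{\mathcal H}\le1}\Big|\iint(\delta_h\rho)^2\,\delta_hu\cdot\nabla K_\tau(h)\,dx\,dh\Big| .$$
The second equality uses incompressibility. We have $|h||\nabla K_\tau|\le CP_{2\tau}/\tau$, and Sobolev's inequality gives $\|\delta_hu\|_{2d/\gamma}\le C|h|\,\|u\|_{\mathcal H}$. Therefore
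$$\Gamma\le\frac C\tau\int P_{2\tau}(h)\,\|\delta_h\rho\|^2_{4d/(2d-\gamma)}\,dh .$$
Since $\gamma<d$, we can fix $p>2$ such that $\vartheta=\gamma/[2d(1-2/p)]<1/2$. Interpolation between $L^2$ and $L^p$ then gives
$$\Gamma\le C\tau^{-1}A(1-\tau,2\tau)^{1-\vartheta}\,\|\rho_{1-\tau}\|_p^{2\vartheta}.$$

For a continuous martingale $M$ starting from zero, $[M]_N$ is at most $C\sqrt N$ times the $L^N$ norm of the square root of its quadratic variation [18]. Put $a(\tau)=[A(1-\tau,2\tau)]_N$. For $\tau<\tau_0\le1/2$ we obtain from (13)
$$y(\tau)\le\frac{C\ell^{-d}}{\tau_0}+C\sqrt N\,\ell^{-2d\vartheta(1-1/p)}\Big(\int_\tau^{\tau_0}a(s)^{2-2\vartheta}\frac{ds}{s^2}\Big)^{1/2}.\tag{16}$$
By (5) and scaling, $a(\tau)\le C\min(\ell^{-d},\int_0^{2\tau}y)$.

We first check that $\Delta=\sup y$ is finite, with $N$ fixed. Suppose $a=O(\tau^{1-\beta})$, which is true for $\beta=1$. Then (16) gives $y=O(\tau^{-\beta'})$ for every $\beta'\ge0$ larger than $\beta-(\frac12-\vartheta)$, and so $a=O(\tau^{1-\beta'})$ when $\beta'<1$. Finitely many steps lead to $\beta=0$.

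Now insert $a(s)\le Cs\Delta$ in (16) and choose $\tau_0=\ell^\gamma/2N$. With $\Delta_*=N\ell^{-d-\gamma}$, the definition of $\vartheta$ turns (16) into
$$\Delta\le C\Delta_*+C\Delta_*^\vartheta\Delta^{1-\vartheta}.$$
Hence $\Delta\le C\Delta_*$. The martingale converges in every $L^N$, and the upper bound in (7) follows. By (5) and scaling we also have
$$[A(s,\tau)]_N\le\tau\,s^{-1-d/\gamma}\,[V_\gamma]_N .\tag{17}$$

For the lower bound, the concentrated puff of (15) must be stirred down to the scale $N^{-1/\gamma}$ before it dissipates. Put $\tau=1/N$. Fix a smooth $0\le g\le1$, equal to one on $B$ and supported in $2B$. For $T=T_{0,s}$ define
$$\mathcal S=T^*(1-P_\tau*)\,T,\qquad 0\le\mathcal S\le1 .$$
We claim that for every $\delta>0$ there is a deterministic time $s\le1$ such that
$${\rm Prob}\big[(g,(1-\mathcal S)g)\le\delta\big]\ge e^{-C_\delta N}.\tag{18}$$

To prove this, we add a deterministic drift $\mathcal U(t)$ to the velocity. It performs a sequence of baker's maps on a geometric time schedule, a device related to those used to produce anomalous dissipation [19]. We describe it for the backward trajectories. Let $X,X'$ start from $x$, and let $X''$ start from $x+h$, with $h$ drawn from $P_\tau$. The three particles are independent given the velocity, and each preserves Lebesgue measure. Their final positions satisfy
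$$\big\langle(g,(1-\mathcal S)g)\big\rangle=\int dx\,\big\langle g(X)\,[\,g(X)-g(X')+g(X'')\,]\big\rangle .\tag{19}$$

Take $x$ uniform in the box $\Omega=[0,L]^d$. Below, $L$ is large and then $\eta>0$ is small, both independent of $N$. Choose $k$ with $\sqrt L\le2^k\tau^{1/\gamma}<2\sqrt L$. For $i=1,\dots,k$ define durations and margins
$$t_i=\eta\tau\,2^{i\gamma}i^{-2},\qquad b_i=L^{3/4}\big(i^{-2}+2^{(i-k)\gamma/4}\big).$$
Step $i$ consists of three motions, each lasting $t_i/3$:

1. The linear strain $(x_1,x_2)\to(2x_1,x_2/2)$.
2. A shear that moves the part $x_1>L$ by $L/2$ along $x_2$.
3. A shear that moves the part $x_2>L/2$ by $-L$ along $x_1$.

The shear profiles are smoothed over the width $b_i$, and the stream functions are cut off outside $[-4L,4L]^d$. Since $b_i\ge i^{-2}$, we have $\|\mathcal U\|_{\mathcal H}\le C_Li^C/t_i$ during step $i$. Consequently
$$s=\sum t_i\le C_L\eta\le1,\qquad\int\|\mathcal U\|_{\mathcal H}^2\,dt\le C_LN/\eta .\tag{20}$$

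Say that step $i$ fails in any of the following cases:

- (a) $X$ begins the step within $Cb_i$ of $\partial\Omega$ or of the plane $x_1=L/2$.
- (b) $X'$ or $X''$ begins it farther than $b_i$ from $X$.
- (c) During the step, one of the particles departs by more than $b_i$ from its noiseless trajectory.

Stop the process at the first failure. Until then, $X$ ends each step in $\Omega$, and the three particles stay in a common region where the drift is affine, with gradient $\lambda(t)\,{\rm diag}(1,-1,0,\dots)$.

Let $\Lambda=\int\lambda\,dt$, which increases by $\ln2$ in each step, and put $\zeta=e^{-\Lambda}(X''-X)$. Itô's formula and (2) give, at fixed $h$,
$$\frac d{dt}\langle|\zeta|^2\rangle\le Ce^{-\gamma\Lambda}\langle|\zeta|^2\rangle^{\xi/2},\qquad\int e^{-\gamma\Lambda}dt\le C\eta\tau .$$
Hence $\langle|\zeta|^2\rangle^{\gamma/2}\le|h|^\gamma+C\eta\tau$. The component $\zeta_1$ is a martingale, and the right-hand side of the differential inequality also bounds the growth of its variance. The pair $X,X'$ is the case $h=0$. After averaging over $h$,
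$$\langle|\zeta|^2\rangle\le C\tau^{2/\gamma},\qquad\langle(\zeta_1-h_1)^2\rangle\le C\eta\tau^{2/\gamma},\qquad\langle e^{-2\Lambda}|X'-X|^2\rangle\le C\eta\tau^{2/\gamma}.\tag{21}$$

We can now bound the probability that the first failure occurs at step $i$. Type (a) contributes at most $Cb_i/L$, because the density of $X$ never exceeds $L^{-d}$. Type (b) contributes at most $C4^{i-k}L/b_i^2$, by (21). Type (c) contributes at most $C_Lt_i/b_i^2$, by Doob's inequality. The sum over $i$ is at most $CL^{-1/4}+C_L\eta$.

If no step fails, then $e^\Lambda=2^k$ at the end. By (21), the mean square of $X'-X$ on that event is at most $C\eta L$. Also $|X''-X|\le4$ requires $|h_1|\le8\cdot2^{-k}$ or $|\zeta_1-h_1|\ge4\cdot2^{-k}$, which has probability at most $CL^{-1/2}+C\eta L$.

Apply (19) to the translates $g(\cdot-z)$ and average over $z\in[2,L-2]^d$. The first factor is then bounded by $CL^{-d}1_\Omega(X)$. Where it is non-zero, the bracket is at most $C\min(1,|X-X'|)+1_{|X-X''|\le4}$. Starting points outside $\Omega$ contribute at most $C$ times the probability of failure, because the measure entering $\Omega$ equals the measure leaving it. The average of (19) is therefore at most $CL^{-1/4}+C_L\sqrt\eta$, which we make smaller than $\delta/2$.

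For some translate of $g$, the event in (18) thus has probability at least $1/2$ in the presence of the drift. By the Cameron–Martin formula and the Schwarz inequality, its probability without the drift is at least $\frac14\exp(-\int\|\mathcal U\|_{\mathcal H}^2dt)$. That probability is the same for all translates, so (20) proves (18).

Combine (15) with the independent event (18), placed on the time interval $[t_N,t_N+s]$. On their intersection, $\|(1-\mathcal S)g\|_2\le\sqrt\delta$. Writing $\rho=\rho_{t_N}$, we get $(\rho,\mathcal Sg)\ge c_1-C_1\sqrt\delta\ge c_1/2$ for small $\delta$. Then
$$A(t_N+s,\tau)=(\rho,\mathcal S\rho)\ge(\rho,\mathcal Sg)^2/\|g\|_2^2\ge c .$$
The intersection has probability at least $e^{-CN}$, so
$$[A(t_N+s,1/N)]_N\ge c .\tag{22}$$
By (17), $[V_\gamma]_N\ge cN\,t_N^{1+d/\gamma}=cN\ell_N^{-d-\gamma}$. This completes (7) for the second class.

The power-law classes follow from the same estimates. Let $V_\sigma(t)$ be (6) evaluated on $\rho_t$. It has the law of $t^{-(d+\sigma)/\gamma}V_\sigma$.

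For $\sigma<0$, the Hardy–Littlewood–Sobolev inequality gives $V_\sigma\le C\|\rho_1\|^2_{2d/(d-\sigma)}$, and (13) gives the upper bound. On the event (15), $V_\sigma(t_N)\ge c\,(\rho_{t_N},g)^2\ge c$, which gives the lower bound.

For $0<\sigma<\gamma$, a Fourier transform shows that
$$V_\sigma(t)=c\int_0^\infty A(t,\tau)\,\tau^{-1-\sigma/\gamma}\,d\tau .$$
By (13) and (17), $[A(1,\tau)]_N\le C\ell_N^{-d}\min(1,\tau N\ell_N^{-\gamma})$, and integration gives the upper bound. Since $A$ increases with $\tau$, we have $V_\sigma(t)\ge cN^{\sigma/\gamma}A(t,1/N)$. Then (22) gives the lower bound, and (7) is proved in all cases.

It remains to pass to the scalar. Given the velocity, $\theta(0,t)$ is Gaussian. For $\sigma<\gamma$, its variance times $t^{(d+\sigma)/\gamma}$ has the law of a constant times $\int|k|^\sigma e(kt^{-1/\gamma})|\hat\rho_1|^2dk$. By dominated convergence, this integral tends to $e(0)V_\sigma$ in every $L^N$. For $\sigma=\gamma$ the variance is $Y(t,1)$. It has the law of $\tau^{1+d/\gamma}Y(1-\tau,\tau)$ with $\tau=1/(t+1)$, and the martingale convergence applies.

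Since $[Z]_N$ is of order $\sqrt N$, (7) gives $cN^{1/q}\le[\Theta]_N\le CN^{1/q}$, with $q$ as in (8). Markov's inequality then bounds ${\rm Prob}(|\Theta|>x)$ above by $e^{-cx^q}$ for large $x$. The Paley–Zygmund inequality gives
$${\rm Prob}\big(|\Theta|>\tfrac12[\Theta]_N\big)\ge\tfrac14\big([\Theta]_N/[\Theta]_{2N}\big)^{2N}\ge e^{-CN},$$
and hence the lower bound $e^{-Cx^q}$. As a mixture of centered Gaussians, $\mathcal Q$ decreases with $|x|$. The two bounds therefore pass from the probability to the density, which proves (8).

Several consequences may be noted. We always have $q<2$, so $V_\sigma$ is not constant and the limiting kurtosis exceeds its Gaussian value for every $0<\gamma<2$. The two classes of [5] have different exponents, so no rescaling maps one pdf onto the other. For the Kolmogorov value $\gamma=2/3$:

| | $J_0\neq0$ | $J_0=0$ |
|---|---|---|
| $d=2$ | $q=1$ | $q=3/5$ |
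| $d=3$ | $q=10/11$ | $q=15/26$ |

By Carleman's criterion, the moments determine the limit law when $q\ge1$. By Krein's criterion they do not when $q<1$, since $\int|\ln\mathcal Q|(1+x^2)^{-1}dx$ is then finite [20]. The moment formulas of [5] thus characterize the pdf for $J_0\ne0$ exactly when $\gamma\ge d/(d+1)$, and never in the second class. The representation $\Theta=\sqrt{V_\sigma}Z$ identifies it in all cases. The initial data treated here are Gaussian. That other data in the two classes have the same limiting moments is the universality result of [5], which we have not rederived.

The value $q=1$ at $d=2$, $\gamma=2/3$ agrees with the exponential tails seen in [5] for the inverse-cascade flow. That flow has finite correlation times and is not covered by our proof, so the agreement is only suggestive. The tails were attributed there to the Poisson statistics of weakly mixed regions, following Shraiman and Siggia [21]. In the Kraichnan model, exponential tails for $J_0\ne0$ occur only at $\gamma=d/(d+1)$, which is the Kolmogorov value in two dimensions but not in three. It would be of interest to look for the exponent $3/5$ in the inverse-cascade flow, starting from data with $J_0=0$. Whether $|x|^{-q}\ln\mathcal Q(x)$ has a limit also remains open.

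---

[1] R. H. Kraichnan, Phys. Rev. Lett. **72**, 1016 (1994).

[2] G. L. Eyink and J. Xin, J. Stat. Phys. **100**, 679 (2000).

[3] L. Galeati, F. Grotto and M. Maurelli, Probab. Theory Relat. Fields **196**, 255 (2026).

[4] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[5] M. Chaves, G. Eyink, U. Frisch and M. Vergassola, Phys. Rev. Lett. **86**, 2305 (2001).

[6] V. Hakulinen, Commun. Math. Phys. **235**, 1 (2003).

[7] E. Balkovsky and A. Fouxon, Phys. Rev. E **60**, 4164 (1999).

[8] J. C. Bronski and R. M. McLaughlin, J. Stat. Phys. **98**, 897 (2000).

[9] D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[10] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002); **32**, 1247 (2004).

[11] Y. Brenier and W. Gangbo, Calc. Var. Partial Differ. Equ. **16**, 147 (2003).

[12] D. Aldous and D. Lanoue, Probab. Surv. **9**, 90 (2012).

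[13] M. Quattropani and F. Sau, arXiv:2106.09552.

[14] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[15] M. Sh. Birman and M. Z. Solomyak, Mat. Sb. **73**, 331 (1967).

[16] J. Nash, Amer. J. Math. **80**, 931 (1958).

[17] Y. Meyer, *Wavelets and Operators* (Cambridge University Press, 1992).

[18] E. Carlen and P. Krée, Ann. Probab. **19**, 354 (1991).

[19] T. D. Drivas, T. M. Elgindi, G. Iyer and I.-J. Jeong, Arch. Ration. Mech. Anal. **243**, 1151 (2022).

[20] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

[21] B. I. Shraiman and E. D. Siggia, Phys. Rev. E **49**, 2912 (1994).
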